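\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary proof of the CLT for the real roots of Kostlan--Shub--Smale polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dalmao's variance asymptotics and central limit theorem for the number of real roots of a Kostlan--Shub--Smale polynomial. It rests on the Rice formulas of orders one and two and on the CLT for bounded independent variables. It uses no chaos expansion and no moment beyond the second.
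\begin{center}{\bf R\'esum\'e}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de Dalmao sur les fluctuations du nombre de racines r\'eelles d'un polyn\^ome de Kostlan--Shub--Smale. Elle repose sur les formules de Rice d'ordre un et deux et sur le th\'eor\`eme de Lindeberg.
\end{abstract}

Let $a_0,\dots,a_d$ be independent centered Gaussian variables with $\var(a_k)=\binom dk$, and let $N_d$ count the real roots of the Kostlan--Shub--Smale polynomial
\[
X_d(x)=\sum_{k=0}^d a_kx^k .
\]
Its mean is $\sqrt d$ \cite{ko,ss}. To describe its fluctuations, put, for $t>0$ and $|x|\le1$,
\begin{gather*}
g(t)=\frac{1-(1+t^2)e^{-t^2}}{(1-e^{-t^2})^{3/2}},\qquad
\rho(t)=e^{-t^2/2}\,\frac{1-t^2-e^{-t^2}}{1-(1+t^2)e^{-t^2}},\\
h(x)=\sqrt{1-x^2}+x\arcsin x .
\end{gather*}

\begin{theorem}[Dalmao \cite{da}]\label{thm}
The constant
\begin{equation}\label{eq:sigma}
\sigma^2=1+\frac2\pi\int_0^\infty\big(g(t)h(\rho(t))-1\big)\,dt
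\end{equation}
satisfies $0<\sigma^2<\infty$, and as $d\to\infty$,
\[
\frac{\var(N_d)}{\sqrt d}\to\sigma^2,\qquad
\frac{N_d-\sqrt d}{d^{1/4}}\Rightarrow\mathcal N(0,\sigma^2).
\]
\end{theorem}

The integral \eqref{eq:sigma} already appears in Bleher and Di \cite{bd}, and its numerical evaluation gives $\sigma^2\approx0.57$ \cite{bd,da}. Dalmao obtained the CLT by expanding $N_d$ in Wiener chaos and estimating the contractions required by the Fourth Moment Theorem. He deduced $\sigma^2>0$ from the second chaos. That method was extended to systems in \cite{aadl}. Ancona and Letendre \cite{al} reproved the CLT by the method of moments, and N.~Nguyen \cite{ng} by cumulants; see Gass \cite{ga} for a general theorem of this kind. These later proofs have to control the Rice densities of every order, including near the diagonals.

We take an older route: count sign changes on a grid and group them into Bernstein blocks \cite{be}. The closest precedent is Piterbarg's treatment of the crossings of a fixed stationary process by discretisation and Gaussian comparison \cite{p1,p2}. Maslova \cite{mas} and O.~Nguyen and Vu \cite{nv} used sign changes and independent blocks for Kac-type polynomials. A related method constructs a smooth process with finite range of dependence and compares its zeros with the original ones \cite{mal,cu,gw,wll}; no such process is needed here. Our Lemma \ref{lem:signs} is a variant of the quasi-independence estimates of Beffara and Gayet \cite{bg} and Beliaev and Muirhead \cite{bm}. The idea of removing weak correlations by a small Gaussian perturbation is also found in Nazarov, Sodin and Volberg \cite{nsv}. The stationary parametrisation and Lemma \ref{lem:rice} are standard, and are the starting point of \cite{da} too.

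Three observations make the proof short. First, Bernoulli's inequality shows that the two-point density of the zeros at distance $t$ is $O(t)$, uniformly in $d$. This replaces all Taylor expansions at the diagonal. Second, this repulsion allows a grid so coarse that each block has only $o(d^{1/4})$ cells. Lindeberg's condition is then automatic, and no higher moment has to be estimated. Third, $g$ has an elementary primitive, which gives $\sigma^2\ge1-2/\pi$.

Section 1 introduces the stationary process and states the two textbook theorems on which we rely. The variance is treated in Section 2 and the limit law in Section 3. The four lemmas used along the way are proved in Section 4.

\section{Preliminaries}

Throughout, $d\ge4$ and $L=\pi\sqrt d$. The letter $C$ denotes absolute constants and $|A|$ is the Lebesgue measure of $A$.

\medskip
\noindent{\bf The stationary process:}\\
For $0<t<L$ define
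\[
Z(t)=\sin^d\Big(\frac t{\sqrt d}\Big)X_d\Big(\cot\frac t{\sqrt d}\Big)
=\sum_{k=0}^d a_k\cos^k\Big(\frac t{\sqrt d}\Big)\sin^{d-k}\Big(\frac t{\sqrt d}\Big).
\]
Let $N(A)$ be the number of zeros of $Z$ in a Borel set $A\subset(0,L)$, so that $N_d=N((0,L))$. Almost surely all zeros are simple, because the discriminant of $X_d$ is a nonzero polynomial in $a_0,\dots,a_d$.

The binomial theorem gives $\E[Z(s)Z(t)]=r(t-s)$ with $r(t)=\cos^d(t/\sqrt d)$. Writing $c=\cos(t/\sqrt d)$ and $u=\sqrt d\sin(t/\sqrt d)$, we have
\begin{equation}\label{eq:r}
r=c^d,\qquad r'=-uc^{d-1},\qquad r''=(1-\tfrac1d)u^2c^{d-2}-c^d .
\end{equation}
In particular, $Z(t)$ and $Z'(t)$ are independent standard Gaussian variables. On $[0,\pi/2]$ we have $\cos x\le e^{-x^2/2}$, as one sees by integrating $\tan x\ge x$. Thus
\begin{equation}\label{eq:decay}
0\le r(t)\le e^{-t^2/2}\quad(0\le t\le L/2),\qquad r(L-t)=(-1)^dr(t).
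\end{equation}

\medskip
\noindent{\bf Rice formulas:}\\
Suppose that a Gaussian process $Z$ on an open interval has almost surely $C^1$ paths with only simple zeros, and that $(Z(t_1),\dots,Z(t_k))$ has a density $p_{\mathbf t}$ whenever the $t_i$ are distinct. Then, by \cite[Theorems 6.2 and 6.3]{aw}, the $k$-th factorial moment of the number of zeros in a Borel set $A$ is
\[
\int_{A^k}\E\Big[\,|Z'(t_1)\cdots Z'(t_k)|\;\Big|\;Z(t_1)=\dots=Z(t_k)=0\Big]\,p_{\mathbf t}(0)\,d\mathbf t .
\]
We need only $k=1,2$. The hypotheses then hold for our process, since $|r|<1$ on $(0,L)$. The case $k=1$ reads
\[
\E N(A)=|A|\sqrt{\frac2\pi}\,\frac1{\sqrt{2\pi}}=\frac{|A|}\pi,
\qquad\text{so that}\quad \E N_d=\sqrt d .
\]

\medskip
\noindent{\bf Lindeberg's theorem, bounded case:}\\
For each $d$, let $T_d$ be a finite sum of independent centered variables, each bounded in absolute value by a constant $\varepsilon_d$. If $\varepsilon_d\to0$ and $\var(T_d)\to v\in[0,\infty)$, then $T_d\Rightarrow\mathcal N(0,v)$. See \cite[Theorem 27.2]{bi}; the case $v=0$ follows from Chebyshev's inequality.

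\section{Asymptotic variance}

The function $h$ is even and $h'=\arcsin$, so $1\le h\le\pi/2$. The first lemma identifies the two-point density of the zeros, and the second estimates it.

\begin{lemma}\label{lem:rice}
On $(0,L)$ we have $1-r^2-r'^2>0$. Put
\[
g_d=\frac{1-r^2-r'^2}{(1-r^2)^{3/2}},\qquad
\rho_d=-\frac{r''(1-r^2)+rr'^2}{1-r^2-r'^2},\qquad
K_d=g_d\,h(\rho_d).
\]
Then $|\rho_d|\le1$, $K_d(L-t)=K_d(t)$, and for every Borel set $A\subset(0,L)$,
\[
\E\big[N(A)(N(A)-1)\big]=\frac1{\pi^2}\iint_{A^2}K_d(|t-s|)\,ds\,dt .
\]
\end{lemma}

\begin{lemma}\label{lem:K}
The functions $K_d$ have the following properties.
\begin{itemize}
\item[(a)] $0\le K_d(t)\le\frac\pi2\min(1,t)$ for $0<t<L$.
\item[(b)] $|K_d(t)-1|\le C(1+t^2)e^{-t^2/4}$ for $0<t\le L/2$.
\item[(c)] $K_d(t)\to g(t)h(\rho(t))$ as $d\to\infty$, for each $t>0$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:var}
The integral \eqref{eq:sigma} converges absolutely. For every Borel set $A\subset(0,L)$ we have $\var N(A)\le C|A|$. If $A_d\subset(0,L)$ are intervals with $|A_d|\to\infty$, then
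\[
\frac{\var N(A_d)}{|A_d|}\to\frac{\sigma^2}\pi .
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:K}(b) and (c). For the others we may assume $|A|>0$. Lemma \ref{lem:rice} and $\E N(A)=|A|/\pi$ give
\[
\var N(A)=\frac{|A|}\pi+\frac2{\pi^2}\int_0^L|A\cap(A+t)|\,\big(K_d(t)-1\big)\,dt .
\]
Folding the integral about $L/2$, we obtain
\[
\frac{\pi\var N(A)}{|A|}=1+\frac2\pi\int_0^{L/2}w_A(t)\big(K_d(t)-1\big)\,dt,
\]
where
\[
w_A(t)=\frac{|A\cap(A+t)|+|A\cap(A+L-t)|}{|A|}\in[0,2].
\]
Lemma \ref{lem:K}(b) now yields $\var N(A)\le C|A|$. If $A$ is an interval, the first term in the numerator of $w_A(t)$ lies between $|A|-t$ and $|A|$, and the second is at most $t$. Hence $w_{A_d}(t)\to1$ for each $t$, and the last claim follows by dominated convergence.
\end{proof}

\section{CLT}

We use two more lemmas. The first says that the zeros in a short interval are well counted by a sign change. The second says that the law of the signs of a Gaussian vector is stable under small changes of the covariance.

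\begin{lemma}\label{lem:cell}
For $I=[a,b]\subset(0,L)$, let $D(I)=N(I)-\mathbf 1_{\{Z(a)Z(b)<0\}}$. Then $D(I)\ge0$ and $\E D(I)\le\E[D(I)^2]\le|I|^3$.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $U,V$ be centered Gaussian vectors in $\R^M$, possibly degenerate, whose coordinates have variance one. Suppose that their covariance matrices differ by at most $\eta$ in each entry. Then, with signs taken coordinatewise,
\[
\big|\Pb(\sgn U\in E)-\Pb(\sgn V\in E)\big|\le2M^{3/2}\eta^{1/2}
\qquad\text{for all }E\subset\{-1,1\}^M .
\]
\end{lemma}

\begin{proposition}\label{prop:clt}
As $d\to\infty$, we have $d^{-1/4}(N_d-\sqrt d)\Rightarrow\mathcal N(0,\sigma^2)$.
\end{proposition}

\begin{proof}
Let $m=\lfloor L^{1/11}\rfloor$ and $n=\lfloor L/(m^2+m)\rfloor$, so that
\[
nm^2\sim L,\qquad n\sim m^9,\qquad m^5=o(d^{1/4}).
\]
Place in $(0,L)$ the $n$ blocks
\[
B_j=(j-1)(m^2+m)+\Big[\frac m2,\ \frac m2+m^2\Big],\qquad 1\le j\le n .
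\]
Their complement $G$ in $(0,L)$ has measure $L-nm^2=o(L)$. Points $s,t$ of different blocks satisfy $m\le|t-s|\le L-m$, and so by \eqref{eq:decay}
\begin{equation}\label{eq:far}
|r(t-s)|\le e^{-m^2/2}.
\end{equation}

Cut each block into $m^5$ cells of length $m^{-3}$. Almost surely no endpoint of a cell is a zero. Let $S_j$ be the number of cells of $B_j$ at whose endpoints $Z$ has opposite signs, and put $S=\sum_jS_j$. The difference $R_j=N(B_j)-S_j\ge0$ is the sum of $D(I)$ over the cells of $B_j$. By Lemma \ref{lem:cell} and the triangle inequality in $L^2$,
\begin{equation}\label{eq:R}
\E R_j\le m^5m^{-9}=m^{-4},\qquad \|R_j\|_2\le m^5m^{-9/2}=m^{1/2}.
\end{equation}

\emph{Step 1: from zeros to sign changes.}
We have $N_d-S=N(G)+\sum_jR_j$. Hence, by Proposition \ref{prop:var} and \eqref{eq:R},
\[
\E\big|(N_d-\sqrt d)-(S-\E S)\big|\le\sqrt{C|G|}+2nm^{-4}=o(\sqrt L)+O(m^5)=o(d^{1/4}).
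\]

\emph{Step 2: making the blocks independent.}
Let $U$ list the values of $Z$ at the $M=n(m^5+1)=O(m^{14})$ endpoints of the cells. Let $V$ be a Gaussian vector with the same law as $U$ on each block, but with independent blocks. Define $S_j^*$ and $S^*$ from the signs of $V$ just as $S_j$ and $S$ are defined from those of $U$. By stationarity the $S_j^*$ are independent copies of $S_1$, and $\E S^*=\E S$. Lemma \ref{lem:signs} and \eqref{eq:far} give
\[
\sup_{x\in\R}\big|\Pb(S\le x)-\Pb(S^*\le x)\big|\le2M^{3/2}e^{-m^2/4}\to0 .
\]

\emph{Step 3: the independent sum.}
By Proposition \ref{prop:var}, $\var N(B_1)/m^2\to\sigma^2/\pi$. By \eqref{eq:R}, the standard deviations of $S_1$ and $N(B_1)$ differ by at most $m^{1/2}=o(m)$. Therefore
\[
\frac{\var(S^*)}{\sqrt d}=\frac{nm^2}{\sqrt d}\cdot\frac{\var(S_1)}{m^2}\to\pi\cdot\frac{\sigma^2}\pi=\sigma^2 .
\]
A block has $m^5$ cells, so $|S_j^*-\E S_j^*|\le m^5=o(d^{1/4})$. Lindeberg's theorem gives $d^{-1/4}(S^*-\E S^*)\Rightarrow\mathcal N(0,\sigma^2)$. Step 2 transfers this limit to $S$, and Step 1 transfers it to $N_d$.
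\end{proof}

\begin{remark}
With blocks of length $\ell$ and cells of length $\delta$, Step 1 needs $L\delta^2=o(\sqrt L)$, while Step 3 needs $\ell\delta\to0$ and $\ell/\delta=o(\sqrt L)$. The powers of $m$ were chosen to meet these conditions. They are compatible because Lemma \ref{lem:cell} has the exponent $3$ rather than $2$, that is, because the zeros repel.
\end{remark}

\begin{corollary}\label{cor}
The limit variance satisfies $\sigma^2\ge1-2/\pi>0$.
\end{corollary}

\begin{proof}
Differentiation shows that $t/\sqrt{1-e^{-t^2}}$ is a primitive of $g$. Since $g\ge0$ and $h\ge1$,
\[
\sigma^2\ge1+\frac2\pi\int_0^\infty(g(t)-1)\,dt
=1+\frac2\pi\left[\frac t{\sqrt{1-e^{-t^2}}}-t\right]_{0+}^{\infty}=1-\frac2\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Proposition \ref{prop:var} with $A_d=(0,L)$ shows that $\sigma^2$ is finite and that $\var(N_d)/\sqrt d\to\sigma^2$. Positivity is Corollary \ref{cor}, and the limit law is Proposition \ref{prop:clt}.
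\end{proof}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rice}]
Let $p=\sin^2(t/\sqrt d)\in(0,1]$. By \eqref{eq:r}, the quantities $r^2=(1-p)^d$ and $r'^2=dp(1-p)^{d-1}$ are the first two terms in the expansion of $((1-p)+p)^d=1$. Hence $1-r^2-r'^2\ge p^d>0$.

The density of $(Z(s),Z(s+t))$ at the origin is $1/(2\pi\sqrt{1-r^2})$. The covariances of $Z'(s)$ and $Z'(s+t)$ with this vector are $(0,-r')$ and $(r',0)$, and their mutual covariance is $-r''$. By Gaussian regression, given $Z(s)=Z(s+t)=0$, the two derivatives are centered with common variance and covariance
\[
v=1-\frac{r'^2}{1-r^2}\qquad\text{and}\qquad -r''-\frac{rr'^2}{1-r^2}=v\rho_d .
\]
In particular $|\rho_d|\le1$. For a Gaussian pair $\xi,\xi'$ of standard variables with correlation $x$, polar coordinates give the classical identity
\[
\E|\xi\xi'|=\frac1{2\pi}\int_0^{2\pi}|x+\cos\theta|\,d\theta=\frac2\pi h(x).
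\]
The integrand in the Rice formula with $k=2$ is therefore
\[
\frac2\pi\,v\,h(\rho_d)\cdot\frac1{2\pi\sqrt{1-r^2}}=\frac{K_d}{\pi^2}.
\]
Finally, by \eqref{eq:decay}, replacing $t$ by $L-t$ preserves $g_d$ and multiplies $\rho_d$ by $(-1)^d$. As $h$ is even, it preserves $K_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
(a) Bernoulli's inequality gives $1-r^2=1-(1-u^2/d)^d\le u^2\le t^2$. Consequently $r'^2\ge u^2r^2\ge(1-r^2)r^2$, which rearranges to
\[
1-r^2-r'^2\le(1-r^2)^2 .
\]
Thus $0<g_d\le\sqrt{1-r^2}\le\min(1,t)$, and it remains to recall that $1\le h\le\pi/2$.

(b) Put $\psi(t)=(1+t^2)e^{-t^2/4}$. For $0<t\le L/2$ we have $0\le u\le t$. Since $d\ge4$, \eqref{eq:decay} also gives $c^{d-2}\le c^{d/2}\le e^{-t^2/4}$. So by \eqref{eq:r}, each of $|r|,|r'|,|r''|$ is at most $\psi(t)$.

By its definition, $K_d=F(r,r',r'')$ for a function $F$ that does not depend on $d$, is smooth near the origin of $\R^3$, and equals $1$ at the origin. Hence there is an absolute constant $\varepsilon_0>0$ such that $|K_d(t)-1|\le C\psi(t)$ whenever $\psi(t)\le\varepsilon_0$. When $\psi(t)>\varepsilon_0$, part (a) gives $|K_d(t)-1|\le1\le\psi(t)/\varepsilon_0$.

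(c) For fixed $t>0$ we have $u\to t$, $c\to1$ and $c^d\to e^{-t^2/2}$. Thus $(r,r',r'')\to e^{-t^2/2}(1,-t,t^2-1)$. The denominators of $g_d$ and $\rho_d$ have positive limits, and substitution gives $g_d(t)\to g(t)$ and $\rho_d(t)\to\rho(t)$. The claim follows because $h$ is continuous on $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
A sign change forces a zero, so $D(I)$ is an integer between $0$ and $N(I)$. Almost surely the zeros are simple and differ from $a$ and $b$, and then $D(I)=0$ whenever $N(I)\le1$. Hence
\[
D(I)\le D(I)^2\le2N(I)(N(I)-1).
\]
By Lemmas \ref{lem:rice} and \ref{lem:K}(a), the right-hand side has mean at most $\frac2{\pi^2}\cdot|I|^2\cdot\frac\pi2|I|\le|I|^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
Let $\Gamma_U,\Gamma_V$ be the covariance matrices, and put $\varepsilon=\sqrt{M\eta}$. For $x\in\R^M$,
\[
|x^{T}(\Gamma_U-\Gamma_V)x|\le\eta\Big(\sum_i|x_i|\Big)^2\le\varepsilon^2\sum_ix_i^2 ,
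\]
so $\Delta=\Gamma_U-\Gamma_V+\varepsilon^2\mathrm{Id}$ is positive semidefinite. Take $\xi\sim\mathcal N(0,\varepsilon^2\mathrm{Id})$ independent of $U$, and $\zeta\sim\mathcal N(0,\Delta)$ independent of $V$. Then $U+\xi$ and $V+\zeta$ have the same law, namely $\mathcal N(0,\Gamma_U+\varepsilon^2\mathrm{Id})$.

All coordinates of $\xi$ and $\zeta$ have variance $\varepsilon^2$. The standard Gaussian density is less than $1/2$, so
\[
\Pb\big(\sgn(U+\xi)\ne\sgn U\big)\le\sum_{i=1}^M\Pb(|U_i|\le|\xi_i|)\le\sum_{i=1}^M\E|\xi_i|\le M\varepsilon .
\]
The same bound holds for $V$ and $\zeta$. Adding the two gives $2M\varepsilon=2M^{3/2}\eta^{1/2}$.
\end{proof}

\end{document}
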